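\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\IC}{{\rm IC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conv}{Convention}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The monodromy conjecture on terminal singularities\\ fails for intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological zeta function is defined for functions on any Gorenstein canonical singularity. The monodromy conjecture then has two natural extensions: one may take the ordinary cohomology of the nearby Milnor fibers, or their intersection cohomology. We show that the second extension is false, and so is its Bernstein--Sato version. The counterexample is a coordinate function on a terminal hypersurface of dimension 4, the first dimension in which the two extensions differ.

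We then settle both extensions for suspensions of linear functions on cones over Fano manifolds, in all dimensions. The first one always holds. The second one fails exactly for a class of manifolds described in terms of their dual varieties, which includes quadrics of even dimension at least 4. On these cones, the non-integer poles of an arbitrary polynomial reappear, up to an integer shift, for a function that has no vanishing cycles in intersection cohomology.
\end{abstract}

\section{Introduction}

\subsection{The monodromy conjecture on a singular germ}

The Denef--Loeser conjecture \cite{DL} says that, for every pole $q$ of the topological zeta function of a germ $f:(\C^n,0)\to(\C,0)$, the number $\exp 2\pi i q$ is an eigenvalue of the Milnor monodromy of $f$ at some point arbitrarily close to $0$. See \cite{Lo} for plane curves, \cite{ELT}, \cite{LPS} for classes of non-degenerate singularities, and \cite{E26}, \cite{BSZ} for special kinds of poles.

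Esterov \cite{E18} studied such nearby eigenvalues for functions on an arbitrary analytic germ $(\cS,0)$, but stated his conjectures only for $\cS=\C^n$. Singular ambient spaces are hard to avoid even in the classical problem, because the minimal model program, which underlies \cite{E26}, produces them. So one would like to know the right form of the conjecture on a singular $\cS$.

Some restriction on $\cS$ is necessary: the conjecture does not extend to all normal surfaces \cite{R}; see also \cite{FV}. We assume that $\cS$ is Gorenstein and canonical. Then the zeta function $Z_f(s)$ is given by the usual formula (\cite{V}, Definition \ref{defzeta} below). On the topological side there is a choice, because the Milnor fibers may now be singular.

\begin{definition}\label{defmc} We say that $f:(\cS,0)\to(\C,0)$ satisfies the {\it ordinary monodromy conjecture} if, for every pole $q$ of $Z_f$, the number $\exp 2\pi i q$ is a monodromy eigenvalue on the stalks of the nearby cycles $\psi_f\Q_\cS$ at points arbitrarily close to $0$. Replacing $\Q_\cS$ with the intersection complex $\IC_\cS$, we obtain the {\it intersection monodromy conjecture}.
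\end{definition}

For smooth $\cS$, both are the Denef--Loeser conjecture. The intersection version is the one suggested by the theory of $D$-modules: the volume form of $\cS$, which defines $Z_f$, is a section of the simple $D$-module corresponding to $\IC_\cS$.

\subsection{A counterexample in dimension four}

\begin{theorem}[Section \ref{sfour}]\label{thfour} The hypersurface
$$\cS=\{uv=y^2-x^3-tx^2\}\subset\C^5$$
has terminal singularities. The function $f=t$ has no vanishing cycles with coefficients in $\IC_\cS$ at any point, while
$$Z_f(s)=\frac{7(s+3)}{2(s+1)(2s+7)}.$$
Thus the pole $-7/2$ violates the intersection monodromy conjecture.
\end{theorem}

\begin{remark} 1. Let $m$ be any local section of the $D$-module of $\IC_\cS$. By \cite{Ka}, \cite{Mal}, the roots of the Bernstein--Sato polynomial of $mf^s$ exponentiate to monodromy eigenvalues of $\psi_f\IC_\cS$, so here they are all integers. Hence the corresponding strong monodromy conjecture fails as well. So do the Hodge and motivic versions, whose zeta functions specialize to $Z_f$.

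2. Canonical singularities are quotient singularities in codimension 2. So, for $\dim\cS\leqslant 3$, the complexes $\IC_\cS$ and $\Q_\cS$ agree in a punctured neighborhood of $0$, and the two conjectures coincide.

3. The function of Theorem \ref{thfour} satisfies the ordinary conjecture, see Remark \ref{remord}.
\end{remark}

\subsection{Cones and dual varieties}\label{sscones}

For linear functions on cones, we can say exactly when this failure occurs. Let $Y\subset\CP^N$ be a connected projective manifold of dimension $n\geqslant 2$ with hyperplane class $H$, such that $-K_Y=rH$ for an integer $r\geqslant 2$. Its normalized affine cone $C$ is Gorenstein and terminal. Let $\ell$ be a linear form that cuts out a smooth divisor $D\subset Y$, and let $g\ne 0$ be an arbitrary polynomial on $\C^m$ with $g(0)=0$. We consider the function
$$f=\ell+g\quad\mbox{ on }\quad\cS=C\times\C^m.$$

\begin{definition}\label{definv} The manifold $Y$ is called {\it invisible} if

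1) the Betti numbers $b_{n-1}(D)$ and $b_{n-1}(Y)$ are equal;

2) the projectively dual variety of $Y$ is a hypersurface;

3) $r\ne n/2+1$.
\end{definition}

\begin{theorem}[Section \ref{sproof}]\label{thcones} I. If $Y$ is invisible, then $f$ has no vanishing cycles with coefficients in $\IC_\cS$, while the non-integer poles of $Z_f(s)$ are exactly those of $Z_g(s+r)$, with the same orders.

II. If $Y$ is not invisible, and $g$ satisfies the Denef--Loeser conjecture, then $f$ satisfies the intersection monodromy conjecture.

III. For every $Y$, if $g$ satisfies the Denef--Loeser conjecture, then $f$ satisfies the ordinary monodromy conjecture.
\end{theorem}

In particular, the suspension $\ell+z^k,\ k\geqslant 2$, always satisfies the ordinary conjecture, and it violates the intersection conjecture if and only if $Y$ is invisible.

\begin{example} 1. The following manifolds are invisible: the quadric of dimension $2k\geqslant 4$ (with $r=2k$), the Grassmannian ${\rm Gr}(2,2k)$ for $k\geqslant 2$ (with $n=4k-4$, $r=2k$), and the Cayley plane (with $n=16$, $r=12$). Indeed, they and their smooth hyperplane sections are rational homogeneous, so have no odd cohomology. Their dual varieties are a quadric, the Pfaffian and the Cartan cubic respectively.

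2. For $f=x_0+z^2$ on $\{x_0^2+\ldots+x_5^2=0\}\times\C$, Proposition \ref{propzeta} gives
$$Z_f(s)=\frac{7s+27}{2(s+1)(2s+9)}.$$
Replacing $z^2$ with $(z_1\cdots z_m)^k$, we obtain the pole $-4-1/k$ of order $m$. So intersection cohomology misses poles with arbitrary denominators and of arbitrary orders.
\end{example}

\begin{remark} 1. We neither prove nor disprove the original conjecture on $\C^n$. All our counterexamples have singular Milnor fibers.

2. The key to Theorem \ref{thcones} is an identity between a residue of the zeta function and the degree of the dual variety (Theorem \ref{thdual}). It shows that dual defectivity makes the candidate poles disappear. A link between dual defectivity and missing eigenvalues was suggested, for fiber polyhedra, in \cite{E18}.
\end{remark}

\subsection{Structure of the paper}

Section 2 recalls zeta functions and vanishing cycles on singular germs. Section 3 treats the fourfold. Section 4 computes the zeta function and the vanishing cycles of $\ell+g$, and Section 5 relates the two through the dual variety. In Section 6 we deduce Theorem \ref{thcones} and explain what an extension of its part III would imply. Section 3 is independent of Sections 4--6.

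\section{Zeta functions and vanishing cycles}

\begin{conv} Varieties and functions are algebraic, cohomology has rational coefficients, and $\chi$ is the Euler characteristic. The complex $\IC_\cS$ is normalized to equal $\Q_\cS$ on the smooth part of $\cS$.
\end{conv}

\subsection{Zeta functions} Let $\omega$ be a generator of the canonical sheaf of a Gorenstein canonical germ $(\cS,0)$. Choose a resolution $h:W\to\cS$ such that the divisors of $f\circ h$ and $h^*\omega$ are supported on a simple normal crossing divisor $\bigcup_i E_i$. Denote the multiplicities of $E_i$ in these divisors by $N_i\geqslant 0$ and $\nu_i-1\geqslant 0$. Let $E_I^\circ$ be the set of points that lie on $E_i$ precisely for $i\in I$.

\begin{definition}[\cite{DL}, \cite{V}]\label{defzeta} The topological zeta function of $f$ at $0$ is
$$Z_f(s)=\sum_I\chi\bigl(E_I^\circ\cap h^{-1}(0)\bigr)\prod_{i\in I}\frac{1}{N_is+\nu_i}.$$
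\end{definition}

The same formula defines the zeta function $Z_w(F,\eta)$ of a function $F$ and a non-zero regular top form $\eta$ at a point $w$ of a smooth variety. These functions do not depend on the resolution, and $Z_g(0)=1$ for a polynomial $g$ on $\C^m$ (\cite{DL}, \cite{V}).

Now let $h:W\to\cS$ be any resolution of $\cS$, with no normal crossing condition. Then
\begin{equation}\label{fubini}
Z_f=\int_{w\in h^{-1}(0)}Z_w(f\circ h,h^*\omega)\,d\chi.
\end{equation}
Indeed, both sides can be computed on one further blow-up of $W$, and the equality becomes the Fubini theorem for the Euler characteristic.

\subsection{Vanishing cycles}\label{ssvan} Let $K$ be a constructible complex on $\cS$. We use the following properties of its nearby and vanishing cycles; see \cite{Di} for the first two.

\vspace{1ex}

(V1) There is a monodromy equivariant distinguished triangle $K|_{f=0}\to\psi_fK\to\phi_fK$, with the trivial action on the first term. Thus the stalks of $\psi_fK$ and $\phi_fK$ have the same eigenvalues different from 1. If $\phi_fK=0$, then 1 is the only eigenvalue.

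(V2) The functor $\phi$ commutes with proper direct images. It annihilates the constant sheaf at smooth points of $\cS$ where $df\ne 0$.

(V3) (Thom--Sebastiani theorem, \cite{Mas}.) For functions $f_1$, $f_2$ and complexes $K_1$, $K_2$ on two varieties, the restriction of $\phi_{f_1+f_2}(K_1\boxtimes K_2)$ to $\{f_1=f_2=0\}$ is isomorphic, up to a shift, to $\phi_{f_1}K_1\boxtimes\phi_{f_2}K_2$. The isomorphism respects the monodromy.

\section{The fourfold}\label{sfour}

In this section we prove Theorem \ref{thfour}.

\subsection{Vanishing cycles} The singular locus of $\cS=\{uv=y^2-x^3-tx^2\}$ is the $t$-axis. Let $h:W\to\cS$ be its blow-up. The exceptional divisor is
$$E=\{UV=Y^2-tX^2\}\subset\CP^3\times\C,$$
where $(U:V:Y:X)=(u:v:y:x)$. On $E$, the equalities $U=V=X=0$ would imply $Y=0$. So $E$ is covered by three charts.

-- In the chart $U=1$, the equation of $W$ is $V=Y^2-uX^3-tX^2$. Thus $(u,Y,X,t)$ are coordinates on $W$, and $E=\{u=0\}$.

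-- The chart $V=1$ is symmetric to the previous one.

-- In the chart $X=1$, the equation of $W$ is $t=Q-x$, where $Q=Y^2-UV$. Thus $(U,V,Y,x)$ are coordinates on $W$, and $E=\{x=0\}$.

So $W$ and $E$ are smooth. We have blown up a center of codimension 4 in $\C^5$, along which $\cS$ has multiplicity 2. By adjunction, $h^*\omega$ vanishes on $E$ to order $3-2=1$. Hence $\cS$ is terminal.

The function $t$ has no critical points in any of the three charts. It has none on the smooth part of $\{t=0\}\subset\cS$ either, and this fiber $\{uv=y^2-x^3\}$ is singular only at the origin. So $\phi_{t\circ h}\Q_W=0$, and (V2) gives $\phi_t(Rh_*\Q_W)=0$. By the decomposition theorem \cite{BBD}, the complex $\IC_\cS$ is a direct summand of $Rh_*\Q_W$. Therefore $\phi_t\IC_\cS=0$.

\subsection{The zeta function} We apply (\ref{fubini}). The fiber $h^{-1}(0)$ is the cone $\{UV=Y^2\}\subset\CP^3$. Its vertex $w_0$ is the origin of the chart $X=1$. The complement to $w_0$ has Euler characteristic 2 and lies in the first two charts, where $t$ and the equation of $E$ are independent coordinates. So this complement contributes
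$$2\cdot\frac{1}{2(s+1)}=\frac{1}{s+1}.$$

At $w_0$ we have the function $Q-x$ and the form $x\,dx\,dU\,dV\,dY$, up to a unit. Blow up $w_0$. The exceptional divisor $E_1\cong\CP^3$ has $(N,\nu)=(1,5)$. The strict transforms of $E=\{x=0\}$ and $F=\{x=Q\}$, which have $(N,\nu)=(0,2)$ and $(1,1)$, meet $E_1$ in the same plane $P$.

Blow up $P$. The new divisor $E_2$ has $(N,\nu)=(2,7)$ and is a $\CP^1$-bundle over $P$. In the chart $(U,V,Y)=a(1,V',Y')$, $x=a^2x'$, the function and the form are
$$a^2(Y'^2-V'-x')\quad\mbox{ and }\quad \pm a^6x'\,dx'\,da\,dV'\,dY'.$$
The divisors $E_1$, $E$ and $F$ cut three sections of the bundle $E_2\to P$. The first is disjoint from the other two, and these two cross transversally over the smooth conic $\{Q=0\}\subset P$. So we have reached normal crossings. The conic has Euler characteristic 2, and its complement in $P$ has Euler characteristic 1. The strata over $w_0$ are therefore as follows.
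$$\begin{array}{c|cccccc}
\mbox{open part of} & E_1 & E_1\cap E_2 & E_2 & E_2\cap F & E_2\cap E & E_2\cap E\cap F\\ \hline
\chi & 1 & 3 & -1 & 1 & 1 & 2
\end{array}$$
The first two strata contribute $\frac{1}{s+5}\left(1+\frac{3}{2s+7}\right)=\frac{2}{2s+7}$. Hence
$$Z_{w_0}=\frac{1}{2s+7}\left(2-1+\frac{1}{s+1}+\frac12+\frac{2}{2(s+1)}\right)=\frac{3s+7}{2(s+1)(2s+7)}.$$
Adding $1/(s+1)$, we obtain the formula of Theorem \ref{thfour}. \hfill$\square$

\begin{remark}\label{remord} The hypersurface $\cS$ is quasihomogeneous with weight 2 for $x,t$ and weight 3 for $u,v,y$. So the Milnor fiber is $M=\{uv=y^2-x^3-x^2\}$, and the monodromy changes the signs of $u,v,y$. This involution has two fixed points, so its Lefschetz number is 2. On the other hand, the action $(\lambda u,\lambda^{-1}v)$ shows that $\chi(M)$ equals the Euler characteristic of the affine nodal cubic, which is 0. Hence $-1$ is an eigenvalue on $H^*(M)$, as the ordinary conjecture predicts.
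\end{remark}

\section{Linear functions on cones}\label{scones}

We use the notation of Section \ref{sscones}. In this section $H$ need only be ample: we set $C={\rm Spec}\bigoplus_k H^0(Y,kH)$ and take $\ell\in H^0(Y,H)$ with a smooth divisor of zeros $D$. Denote
$$U=Y\setminus D,\qquad \delta=(r-1)\chi(U)-\chi(D)=(r-1)\chi(Y)-r\chi(D).$$

\subsection{The zeta function}

The next formula is of Thom--Sebastiani type; compare \cite{DL2}, \cite{AGGL} for smooth ambient spaces.

\begin{proposition}\label{propzeta} For $f=\ell+g$, we have
$$r(s+1)Z_f(s)=\chi(Y)+\delta\cdot\frac{s}{s+r}\Bigl(1-(s+r+1)Z_g(s+r)\Bigr).$$
\end{proposition}

For the proof we need the binomial case of the Denef--Loeser formula for non-degenerate functions \cite{DL}, in an integral form.

\begin{lemma}\label{lbinom} Let $x^a$ and $x^b$ be non-constant monomials on $\C^d$ without common variables, such that the vector $a-b$ is primitive. Denote $A=\langle a,w\rangle$ and $B=\langle b,w\rangle$ for $w\in\R^d$. Then, for $s>0$, the zeta function of $x^a+x^b$ and $\prod_i x_i^{\nu_i-1}dx_i$ at the origin equals
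$$\int_{\R^d_+}e^{-\langle\nu,w\rangle-s\min(A,B)}\,dw-\frac{s}{s+1}\int_{\R^d_+\cap\{A=B\}}e^{-\langle\nu,w\rangle-sB}\,dw,$$
where both measures give covolume 1 to the corresponding integer lattices.
\end{lemma}
\begin{proof} Subdivide $\R^d_+$ into a unimodular fan compatible with the hyperplane $A=B$. The corresponding toric modification is an embedded resolution. The divisor of the primitive generator $w$ of a ray has the numerical data $(\min(A,B),\langle\nu,w\rangle)$. The fiber over the origin consists of the orbits of the interior cones.

The strict transform of the binomial meets an orbit only if its cone lies in $\{A=B\}$. Since $a-b$ is primitive, it then meets the orbit in one coset of a codimension 1 subtorus. So only two kinds of orbits give strata of non-zero Euler characteristic. The first are the fixed points. The second are the one-dimensional orbits of the cones in $\{A=B\}$; each splits into a point and its complement, which gives the factor $\frac{1}{s+1}-1$. Finally, the integral of $e^{-L}$ over a unimodular cone, for a positive linear function $L$, is the product of $1/L(w)$ over the generators $w$ of the cone.
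\end{proof}

\begin{proof}[Proof of Proposition \ref{propzeta}] The cone $C$ is resolved by the total space of $\mathcal{O}_Y(-H)$, and its volume form vanishes on the zero section $Y$ to order $r-1$. Let $\sigma:G\to\C^m$ be an embedded resolution of $g$. We apply (\ref{fubini}) to the product of these two maps.

Take a point $(y,p)\in Y\times\sigma^{-1}(0)$. In suitable local coordinates and up to units, the volume form has the coefficient $\tau^{r-1}\prod z_i^{\nu_i-1}$, and
$$f=\tau+z^N\ \mbox{ if }y\in U,\qquad f=\tau x+z^N\ \mbox{ if }y\in D.$$
Here $\tau$ and $x$ are equations of $Y$ and $D$, and $(N_i,\nu_i)$ are the numerical data of $g$ at $p$.

Apply Lemma \ref{lbinom}, and integrate first over the coordinates of $w$ dual to $\tau$ and $x$, keeping $B$ fixed. The direct image of the measure under the function $A$ has the density $e^{-rA}$ for $y\in U$, and $(e^{-A}-e^{-rA})/(r-1)$ for $y\in D$. The integral over $\{A=B\}$ evaluates this density at $B$. Integrating over $y\in Y$ with respect to $\chi$, we obtain the total density
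$$\frac{\chi(D)e^{-A}+\delta e^{-rA}}{r-1}.$$

A density $e^{-\rho A}$ contributes
\begin{multline*}
\int_0^\infty e^{-\rho A-s\min(A,B)}\,dA-\frac{s}{s+1}\,e^{-(s+\rho)B}\\
=\frac{1}{s+\rho}-\frac{s(\rho-1)(s+\rho+1)}{\rho(s+\rho)(s+1)}\,e^{-(s+\rho)B}.
\end{multline*}
It remains to integrate over the other coordinates of $w$ and over $p\in\sigma^{-1}(0)$. By Definition \ref{defzeta}, this turns $e^{-(s+\rho)B}$ into $Z_g(s+\rho)$, and $1$ into $Z_g(0)=1$. Taking $\rho=1$ and $\rho=r$, we get
$$(r-1)Z_f=\frac{\chi(D)}{s+1}+\frac{\delta}{s+r}-\delta\,\frac{s(r-1)(s+r+1)}{r(s+r)(s+1)}\,Z_g(s+r).$$
This is the stated formula, because $r\chi(D)+\delta=(r-1)\chi(Y)$ and $\frac{r(s+1)}{s+r}=1+\frac{(r-1)s}{s+r}$.
\end{proof}

\subsection{Vanishing cycles}

Let $V$ be the vanishing cohomology of $D$, i.e. the kernel of the Gysin map $H^{n-1}(D)\to H^{n+1}(Y)$. By the Lefschetz theorems, $\dim V=b_{n-1}(D)-b_{n-1}(Y)$. Denote $P^k=H^k(Y)/H\cdot H^{k-2}(Y)$.

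\begin{proposition}\label{propvan} 1) We have $H^k(U)=P^k$ for $k<n$, an exact sequence $0\to P^n\to H^n(U)\to V\to 0$, and $H^k(U)=0$ for $k>n$.

2) The complexes $\phi_\ell\Q_C$ and $\phi_\ell\IC_C$ are supported at the vertex and have unipotent monodromy. Their cohomology is the reduced cohomology of $U$ and the space $V$ respectively.
\end{proposition}
\begin{proof} The variety $U$ is affine, so $H^k(U)=0$ for $k>n$. For $k\leqslant n$, consider the Gysin sequence
$$H^{k-2}(D)\to H^k(Y)\to H^k(U)\to H^{k-1}(D)\to H^{k+1}(Y).$$
For $j\leqslant n-2$, we have $H^j(D)=H^j(Y)$, and the Gysin map from this group is the multiplication by $H$, which is injective. This gives part 1.

Since $D$ is smooth, $\ell$ has no critical points on $C\setminus 0$. Since $\ell$ is homogeneous of degree 1, its Milnor fiber at the vertex is $\{\ell=1\}\cong U$, and the monodromy acts trivially on it. This describes $\phi_\ell\Q_C$.

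The stalk of $\IC_C$ at the vertex has the cohomology $H^k(C\setminus 0)=P^k$ in degrees $k\leqslant n$, and none in higher degrees. Its map to the stalk $H^k(U)$ of $\psi_\ell\IC_C$ is induced by the restriction from $Y$. By part 1, this map is injective with the cokernel $V$, and (V1) completes the proof.
\end{proof}

\begin{corollary}\label{corvan} 1) If $V=0$, then $\phi_f\IC_\cS=0$.

2) Let $\lambda\ne 1$ be a nearby monodromy eigenvalue of $g$. If $V\ne 0$, then $\lambda$ is a nearby eigenvalue of $\psi_f\IC_\cS$. If $U$ is not acyclic, then $\lambda$ is a nearby eigenvalue of $\psi_f\Q_\cS$.
\end{corollary}
\begin{proof} Outside $0\times\C^m$, the variety $\cS$ is smooth and $df\ne 0$. At the points of $0\times\C^m$ where $f=0$, we have $\ell=g=0$. So (V3) applies to $\IC_\cS=\IC_C\boxtimes\Q$ and $\Q_\cS=\Q_C\boxtimes\Q$. Both parts now follow from Proposition \ref{propvan} and (V1).
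\end{proof}

Thus the poles are governed by the number $\delta$, and the eigenvalues by $V$ or $H^*(U)$. We have to compare them.

\section{Dual varieties and fake poles}\label{sdual}

\subsection{The Libgober--Wood formula} For a projective manifold $M$ of dimension $d$, denote
$$\Lambda(M)=\sum_{p,q}(-1)^{p+q}\left(p-\frac d2\right)^2h^{p,q}(M).$$
Libgober and Wood \cite{LW} deduced from the Riemann--Roch theorem that
\begin{equation}\label{lw}
12\Lambda(M)=d\,\chi(M)+2\,c_1c_{d-1}(M).
\end{equation}
We shall apply this to the total space of a pencil. Riemann--Roch is used in the same way to find the degenerations of the BCOV invariant of Calabi--Yau manifolds, see \cite{EFM}.

\subsection{A formula for $\delta$} From now on $H$ is very ample, unless stated otherwise. Let $\Delta$ be the degree of the dual variety of $Y$ if this variety is a hypersurface, and $0$ otherwise. We recall from \cite{La} that a general pencil of hyperplane sections has exactly $\Delta$ singular members, each with one node, and that their vanishing cycles span $V$. So $\Delta=0$ implies $V=0$. For odd $n$ the converse holds too, because a vanishing cycle then has self-intersection $\pm 2$. Manifolds with $V=0$ were studied in \cite{LS}.

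\begin{theorem}\label{thdual} If $V=0$, then $\delta=\left(r-1-\dfrac n2\right)\Delta$.
\end{theorem}
\begin{proof} Let $\tilde Y\subset Y\times\CP^1$ be the total space of a general pencil of hyperplane sections $D_t$. We compute $\Lambda(\tilde Y)$ in two ways.

{\it Hodge numbers.} Since $V=0$, the cohomology $H^k(D_t)$ of a smooth member is identified with $H^k(Y)$ for $k\leqslant n-1$, and with $H^{k+2}(Y)(1)$ for $k\geqslant n$. So it forms a constant variation of Hodge structures.

If there is a singular member $D_0$, then $n$ is even, and the vanishing cohomology of its node is $\Q(-n/2)$. The map to this group from the limit of $H^{n-1}(D_t)$ is zero, because all classes come from $Y$. By the exact sequence of vanishing cycles \cite{PS}, the cohomology of $D_0$ differs from that of $D$ by one class of degree $n$ and type $(n/2,n/2)$.

Additivity of the Hodge--Deligne polynomial now shows that $\tilde Y$ has the Hodge numbers of $D\times\CP^1$, with $\Delta$ more classes of type $(n/2,n/2)$. These classes do not contribute to $\Lambda$. Therefore
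\begin{equation}\label{hodge}
\chi(\tilde Y)=2\chi(D)+\Delta,\qquad \Lambda(\tilde Y)=2\Lambda(D)+\frac{\chi(D)}{2}.
\end{equation}

{\it Chern numbers.} Let $F$ be the class of a point of $\CP^1$, and denote $z=H/(1+H)$. The divisor $\tilde Y$ has the class $H+F$, so
$$c(\tilde Y)=\frac{c(Y)(1+2F)}{1+H+F},\qquad c_1(\tilde Y)=(r-1)H+F.$$
Multiplying $c(\tilde Y)$ by $H+F$ and taking the coefficient of $F$, we find that the direct image of $c(\tilde Y)$ in $Y$ equals $c(Y)\bigl(2z+(1-z)^2\bigr)$. The direct image of $c(D)$ is $c(Y)z$. In particular, (\ref{hodge}) gives $\int_Y c(Y)(1-z)^2=\Delta$.

Since $H(1-z)^2=(1-z)-(1-z)^2$ and $\int_Yc(Y)(1-z)=\chi(U)$, we obtain
$$H\cdot c_{n-1}(\tilde Y)=2H\cdot c_{n-2}(D)+\chi(U)-\Delta.$$
We also have $F\cdot c_{n-1}(\tilde Y)=\chi(D)$ and $c_1(D)=(r-1)H$. Hence
\begin{equation}\label{chern}
c_1c_{n-1}(\tilde Y)=2\,c_1c_{n-2}(D)+(r-1)\bigl(\chi(U)-\Delta\bigr)+\chi(D).
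\end{equation}

{\it Comparison.} Substitute (\ref{lw}) for $\tilde Y$ and for $D$ into the second equality of (\ref{hodge}), and use (\ref{chern}). The terms $c_1c_{n-2}(D)$ cancel, and we are left with
$$n\bigl(2\chi(D)+\Delta\bigr)+2(r-1)\bigl(\chi(U)-\Delta\bigr)+2\chi(D)=2(n-1)\chi(D)+6\chi(D).$$
This simplifies to $(r-1)\chi(U)-\chi(D)=(r-1-n/2)\Delta$.
\end{proof}

\begin{example} For ${\rm Gr}(2,6)$ we have $\delta=5\cdot 15-6\cdot 12=3$ and $\Delta=3$. For the Cayley plane, $\delta=11\cdot 27-12\cdot 24=9$ and $\Delta=3$. The Grassmannian ${\rm Gr}(2,5)$ is dual defective, and $\delta=4\cdot 10-5\cdot 8=0$. The product $\CP^k\times\CP^k$ is not dual defective, but has $r=n/2+1$ and $\delta=0$.
\end{example}

\subsection{Acyclic complements}

The next lemma is known from the study of compactifications of homology cells (see \cite{vdV}, \cite{Fu}, \cite{LP}). We include its short proof.

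\begin{lemma}\label{lacyc} Let $H$ be ample and $U$ acyclic. Then $\delta=r-n-1$, and $r$ equals $n+1$ or $(n+1)/2$.
\end{lemma}
\begin{proof} By Proposition \ref{propvan}.1, we have $V=0$ and $P^k=0$ for $0<k\leqslant n$. So $Y$ and $D$ have the Hodge numbers of $\CP^n$ and $\CP^{n-1}$, which gives the value of $\delta$. Denote $a=H\cdot c_{n-1}(Y)$ and $b=H\cdot c_{n-2}(D)$. By (\ref{lw}), the numbers $c_1c_{n-1}(Y)$ and $c_1c_{n-2}(D)$ are those of the projective spaces:
$$ra=\frac{n(n+1)^2}{2},\qquad (r-1)b=\frac{(n-1)n^2}{2}.$$
The equality $c(Y)|_D=c(D)(1+H)$ gives $a=n+b$. Eliminating $a$ and $b$, we get $(r-n-1)(2r-n-1)=0$.
\end{proof}

\begin{corollary}\label{coracyc} If $H$ is very ample and $U$ is acyclic, then $\delta=0$.
\end{corollary}
\begin{proof} For even $n$, the number $(n+1)/2$ is not an integer, so $r=n+1$. For odd $n$, the equality $V=0$ implies $\Delta=0$, and Theorem \ref{thdual} applies.
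\end{proof}

\section{The two conjectures on cones}\label{sproof}

\subsection{Proof of Theorem \ref{thcones}}

Integer poles never violate either conjecture, since 1 is an eigenvalue at the smooth points of $\{f=0\}$. By Proposition \ref{propzeta}, the function $Z_f$ has no non-integer poles if $\delta=0$. If $\delta\ne 0$, then its non-integer poles and their orders are those of $Z_g(s+r)$. By Theorem \ref{thdual}, the manifold $Y$ is invisible if and only if $V=0$ and $\delta\ne 0$.

I. This follows from the above and Corollary \ref{corvan}.1.

II. Let $q$ be a non-integer pole of $Z_f$. Then $\delta\ne 0$, and $q+r$ is a pole of $Z_g$. Since $r$ is an integer, $\exp 2\pi iq\ne 1$ is a nearby eigenvalue of $g$. As $Y$ is not invisible, we have $V\ne 0$, and Corollary \ref{corvan}.2 applies.

III. Let $q$ be a non-integer pole of $Z_f$. Again $\delta\ne 0$, and $\exp 2\pi iq$ is a nearby eigenvalue of $g$. By Corollary \ref{coracyc}, the variety $U$ is not acyclic, and Corollary \ref{corvan}.2 applies. \hfill$\square$

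\subsection{Beyond very ample divisors}

The ordinary conjecture holds in all our counterexamples to the intersection conjecture whenever $g$ satisfies the classical one. So it remains the natural candidate on singular germs.

\begin{problem}\label{prob} Does every function on a Gorenstein terminal germ satisfy the ordinary monodromy conjecture?
\end{problem}

Already the extension of Theorem \ref{thcones}.III to ample divisors would have a consequence in projective geometry. Fujita \cite{Fu} conjectured that a projective manifold compactifying a homology cell by a smooth divisor is a projective space.

\begin{proposition} Let $D$ be a smooth ample divisor on a projective manifold $Y$ of dimension $n\geqslant 2$, such that $-K_Y=rD$ for an integer $r$ and $Y\setminus D$ is acyclic. Then the function $\ell+z^2$ on $C\times\C$ satisfies the ordinary monodromy conjecture if and only if $(Y,D)\cong(\CP^n,\CP^{n-1})$.
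\end{proposition}
\begin{proof} The proof of Lemma \ref{lacyc} does not use the inequality $r\geqslant 2$, so $r$ equals $n+1$ or $(n+1)/2$. In particular $r\geqslant 2$, and Section \ref{scones} applies. By Proposition \ref{propvan} and (V3), the function $\ell+z^2$ has no vanishing cycles with constant coefficients. By Proposition \ref{propzeta}, its zeta function has the pole $-r-1/2$ if $\delta=r-n-1$ is non-zero, and has no non-integer poles otherwise. Finally, $r=n+1$ characterizes the projective space with a hyperplane \cite{KO}.
\end{proof}

Thus a positive answer to Problem \ref{prob} must exclude the value $r=(n+1)/2$ in Lemma \ref{lacyc}, which is the case that the Libgober--Wood formula leaves open.

\end{document}
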